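# Ground states of multiphase Coulomb models with one attractive mode

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study any number of phases which attract each other through Coulomb forces and whose self interactions have arbitrary sign. We determine exactly when ground states exist. Our main result is that every equilibrium is radially symmetric if the interaction matrix is invertible and has a single positive eigenvalue. In the weakly attractive case the equilibrium is also unique. The proof is a moving plane method based on the causal order of Minkowski space. It needs no cooperativity and applies with any convex local energy; in this generality the spectral assumption is optimal. For two strongly attractive phases, we show that ground states are axially symmetric, not radial, and have a triple point.

**Contents.** Introduction · 1. The variational problem · 2. Radial symmetry for one attractive mode · 3. The case of two phases · Conclusions and perspectives

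## Introduction

Mixtures held together by long range forces occur in models of cell sorting and swarming [2], of charged particle beams [11], and of stars made of several kinds of particles [10]. The first questions about such a body are whether it can keep all its mass and whether it is round. For a single self attracting species the answers are well known [4, 6]. They are much less clear when several species compete for space and some of the forces are repulsive.

A basic model was proposed by Cicalese, De Luca, Novaga and Ponsiglione [5]. In its version with $n$ phases, one minimizes
$$
\mathcal E(f)=\sum_{i,j=1}^n c_{ij}\int_{\mathbb R^N}\int_{\mathbb R^N}f_i(x)f_j(y)K(x-y)\,dx\,dy
$$
among densities $f_i\ge0$ with given masses $m_i$ and with $f_1+\dots+f_n\le1$. For two phases with $c_{12}=-1$ and $c_{11},c_{22}\le0$, they proved that minimizers exist. For the Coulomb kernel they found them explicitly, except when $c_{11},c_{22}<-1$. They asked about this remaining case, about existence in the presence of self repulsion, about more than two phases, and about critical points other than minimizers. We take up these questions for the Coulomb kernel in dimension $N\ge3$, assuming $c_{ij}<0$ for $i\ne j$.

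The usual tools do not give symmetry here. Rearranging each phase, as in the Riesz inequality or in the continuous symmetrization of [4], violates the constraint. The method of moving planes [8, 15] extends to cooperative systems [3, 18], but ours is not cooperative: if the potential of a third phase makes $f_1$ advance against $f_2$, it makes $f_2$ recede. The Talenti-type argument of [5] is specific to two phases. A similar restriction appears in Kiessling's symmetry theorem for beams [11], which does not cover several differently charged ion species.

Our results are stated in terms of the matrix $A=(-c_{ij})$. We first show that a ground state exists if and only if
$$
(Am)_i\ge0\qquad\text{for every } i,
$$
that is, if and only if no phase is repelled by the whole body seen from far away (Theorem 1.5).

The main result concerns matrices with exactly one positive eigenvalue, in which case we say that there is *one attractive mode*. It applies to all *equilibria*, namely all solutions of the first order optimality conditions. We prove that the phases fill a ball and that $Af$ is radial, so that every phase is radial if $A$ is invertible (Theorem 2.5). In the *weakly attractive case*, when $A$ is negative definite on $\{\sum_i\xi_i=0\}$, the equilibrium is unique up to translations (Theorem 2.6).

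The symmetry does not depend on the particular constraint. It holds for compactly supported equilibria with any convex local energy (Corollary 2.3). This includes aggregation models with cross diffusion, and self gravitating bodies with any number of charged species. In this generality, symmetry fails for every cross attractive matrix with two positive eigenvalues (Corollary 3.4).

The idea is to regard $A$ as a Lorentzian metric on the space of compositions. We compare the vector of potentials with its reflection, and ask that their difference be a future timelike vector, rather than a vector with positive components. Convexity of the local energy is exactly what gives a maximum principle for the light cone (Lemma 2.1). Invariant convex sets for systems go back to Weinberger [19], and linear flows preserving the Lorentz cone were characterized in [16]. To our knowledge, the use of this cone in the moving plane method is new.

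For two phases with $c_{12}=-1$, ground states exist exactly when $c_{11}m_1\le m_2$ and $c_{22}m_2\le m_1$. The table describes them in all cases.

| Coefficients | Ground states | Reference |
|---|---|---|
| $c_{11}c_{22}<1$, $\min c_{ii}>-1$ | mixed core and pure shell; no other equilibria | Corollary 3.1; [5] for minimizers with $c_{ii}\le0$ |
| $c_{11}c_{22}<1$, $\min c_{ii}\le-1$ | pure core and pure shell; no other equilibria | as above |
| $c_{11}c_{22}=1$, $c_{ii}>0$ | all pairs with $f_1/m_1=f_2/m_2$ | Theorem 1.5 |
| $c_{11}c_{22}\ge1$, $-1\le\max c_{ii}<0$ | explicit, filling a ball | [5, Theorem 2.4] |
| $c_{11},c_{22}<-1$ | axially symmetric, not radial, with a triple point | Theorem 3.3 |

In the last case our description is only qualitative. Finally, we answer for power laws the question, raised in [5], of which kernels satisfy the improved Riesz inequality found there (Theorem 3.5).

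The paper has three sections. Section 1 introduces equilibria and settles existence. Section 2 contains the symmetry and uniqueness theorems. Section 3 is devoted to two phases.

## 1. The variational problem

In this section we set up the problem and find the masses for which it has a solution.

### 1.1. Description of the model

Let $N\ge3$ and let $\omega_N$ be the volume of the unit ball. Set $G(x):=|x|^{2-N}/(N(N-2)\omega_N)$, so that $-\Delta G=\delta_0$. We write
$$
J_K(\varphi,\psi):=\iint\varphi(x)\psi(y)K(x-y)\,dx\,dy,\qquad J:=J_G,
$$
and we recall that $J$ is positive definite on $L^1\cap L^\infty$. The balls centered at the origin with radius $r$ and with volume $s$ are denoted by $B_r$ and $B^s$. Inequalities between vectors are meant componentwise.

Let $A=(a_{ij})=(-c_{ij})$ be a symmetric $n\times n$ matrix. Except in Corollary 2.3, we always assume that it is *cross attractive*:
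$$
a_{ij}>0\qquad\text{for } i\ne j. \tag{1.1}
$$
Set $\langle\xi,\eta\rangle:=\xi\cdot A\eta$ and $Q(\xi):=\langle\xi,\xi\rangle$. Let $T:=\{\xi\in\mathbb R^n:\xi\ge0,\ \sum_i\xi_i\le1\}$. For $m\ge0$ put $|m|:=\sum_im_i$ and
$$
\mathcal A_m:=\Big\{f\in L^1(\mathbb R^N;T):\int f=m\Big\}.
$$
Given $f\in\mathcal A_m$, we set $\rho:=\sum_if_i$ and $V:=G*f$, so that
$$
\mathcal E(f)=\sum_{i,j}c_{ij}J(f_i,f_j)=-\int\langle f,V\rangle\,dx .
$$
The potential $V$ is $C^1$, belongs to $W^{2,r}_{\rm loc}$ for all $r<\infty$, and vanishes at infinity. Both $V$ and $\nabla V$ are bounded in terms of $|m|$.

**Lemma 1.1.** *Let $m\ge0$ satisfy $Am\ge0$, and let $P:=\{i:m_i>0\}$.*

*(i) If $Q(m)=0$, then $Q(\xi)\le0$ for every $\xi$ supported in $P$, with equality only for $\xi\in\mathbb Rm$.*

*(ii) If $Q(m)>0$, then $Q$ is negative definite on $X_m:=\{\xi:\xi_i=0\text{ whenever }(Am)_i>0\}$.*

*Proof.* For $\xi$ supported in $P$, expanding the squares gives
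$$
Q(\xi)=\sum_{i\in P}\frac{(Am)_i}{m_i}\,\xi_i^2-\frac12\sum_{i,j\in P}a_{ij}m_im_j\Big(\frac{\xi_i}{m_i}-\frac{\xi_j}{m_j}\Big)^2 .
$$
In case (i) the first sum vanishes, and the claim follows from (1.1). In case (ii), $(Am)_i>0$ for every $i\notin P$ and for at least one $i\in P$. So the formula applies to $\xi\in X_m$, its first sum vanishes, and its second sum vanishes only for $\xi=0$. ∎

### 1.2. First variation

Let $m>0$. We say that $f\in\mathcal A_m$ is an *equilibrium* if there is $\gamma\in\mathbb R^n$ such that
$$
f\cdot u=p\quad\text{a.e.},\qquad\text{where}\quad u:=AV-\gamma,\quad p:=\max\{0,u_1,\dots,u_n\}. \tag{1.2}
$$
Equivalently, up to null sets, $u_i=p$ where $f_i>0$, and $\rho=1$ where $p>0$. We call the Lipschitz function $p$ the *pressure*.

**Lemma 1.2 (First variation).** *Every $L^1$-local minimizer of $\mathcal E$ in $\mathcal A_m$ is an equilibrium.*

*Proof.* Since $\mathcal A_m$ is convex, a local minimizer $f$ maximizes $h\mapsto\int\langle h,V\rangle$ in $\mathcal A_m$. The function $\mu\mapsto\sup_{h\in\mathcal A_\mu}\int\langle h,V\rangle$ is finite and concave on $[0,\infty)^n$. Let $\gamma$ be a supergradient at the interior point $m$. Then $f$ maximizes $\int h\cdot u$ among all $h\in L^1(\mathbb R^N;T)$, which gives (1.2). ∎

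**Lemma 1.3 (Pressure).** *Let $f$ be an equilibrium. Then*
$$
p(y)\ge p(x)+\langle f(x),V(y)-V(x)\rangle\qquad\text{for a.e. }x\text{ and every }y, \tag{1.3}
$$
*and $\partial_kp=\langle f,\partial_kV\rangle$ a.e. Moreover, $(Af)_i=Q(f)$ a.e. in $\{f_i>0\}$, $Q(f)=0$ a.e. in $\{p=0\}$, and $\Delta p\ge-Q(f)$ in the sense of distributions.*

*Proof.* Inequality (1.3) says that $p(y)\ge f(x)\cdot u(y)$, which is clear. It is an equality at $y=x$, and this gives $\partial_kp$.

Put $u_0:=0$ and $f_0:=1-\rho$, and call $i\in\{0,\dots,n\}$ active at $x$ if $u_i(x)=p(x)$. We have $\Delta u_i=\Delta u_j$ a.e. in $\{u_i=u_j\}$. Hence, at a.e. point, all active indices give the same value of $\Delta u_i$. This value is $\sum_{i=0}^nf_i\Delta u_i=-Q(f)$, which proves the two identities.

The function $\varepsilon\log\sum_{i=0}^ne^{u_i/\varepsilon}$ has Laplacian at least $\sum_i e^{u_i/\varepsilon}\Delta u_i/\sum_ie^{u_i/\varepsilon}$. Letting $\varepsilon\to0$ we obtain the last claim. ∎

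### 1.3. Compactness of equilibria

**Proposition 1.4.** *Let $m>0$ and let $f\in\mathcal A_m$ be an equilibrium. Then $Am\ge0$. If $Am\ne0$, then $f$ has compact support.*

*Proof.* Let $v_i:=(AV)_i$. The set $\{v_i>\gamma_i\}$ is contained in $\{p>0\}$, so it has finite measure. Since $v_i$ vanishes at infinity, $\gamma_i\ge0$. In the open set $\{v_i<0\}$ we therefore have $f_i=0$, and so $-\Delta v_i\ge0$ by (1.1). By the minimum principle this set is empty.

As $R\to\infty$,
$$
R^{N-2}v_i(Rx)=\int G(x-y/R)\,(Af(y))_i\,dy\longrightarrow(Am)_i\,G(x)\qquad\text{in }L^1_{\rm loc}.
$$
Hence $(Am)_i\ge0$. Moreover, if $(Am)_i>0$, then $\{v_i>0\}$ has infinite measure, and so $\gamma_i>0$.

Assume now that $Am\neq0$, so that $Q(m)>0$. By what we have just shown, $f$ takes values in $X_m$ outside a large ball. There $-Q(f)\ge\delta\rho^2$ for some $\delta>0$, by Lemma 1.1. By Lemma 1.3, outside this ball $f=0$ a.e. in $\{p=0\}$, and $\Delta p\ge\delta$ in $\{p>0\}$.

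We conclude with the nondegeneracy argument of the obstacle problem. Suppose that $p(x_0)>0$ with $|x_0|$ large. The function $p-\frac{\delta}{2N}|x-x_0|^2$ is subharmonic in $\{p>0\}\cap B_1(x_0)$, positive at $x_0$, and negative on $\{p=0\}$. So it is positive somewhere on $\partial B_1(x_0)$. This is impossible, since $p$ vanishes at infinity. ∎

### 1.4. Existence of minimizers

The next theorem holds for every signature of $A$. Its proof uses concentration-compactness [12], in a form close to [7]. A threshold of the same nature, with one phase held fixed, was found in [1].

**Theorem 1.5.** *Let $m>0$. Then $\mathcal E$ has a minimizer in $\mathcal A_m$ if and only if $Am\ge0$. If $Am=0$, the minimizers are the elements of $\mathcal A_m$ with values in $\mathbb Rm$.*

*Proof.* Necessity follows from Lemma 1.2 and Proposition 1.4. The case $Am=0$ follows from Lemma 1.1(i) and the positivity of $J$. We may therefore assume that $Am\ge0$ and $Q(m)>0$.

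For $\mu\ge0$ set
$$
I(\mu):=\inf\Big\{\mathcal E(f):f\in L^1(\mathbb R^N;T),\ \int f\le\mu\Big\}\le0 .
$$
The function $I$ is nonincreasing. It is continuous, because $\mathcal E$ is Lipschitz in $L^1$ on densities of bounded mass. It is subadditive, as one sees by placing compactly supported competitors far apart.

*Step 1. If $I(\mu)<0$, there is a compactly supported $f\in\mathcal A_\nu$, for some $\nu\le\mu$, such that*
$$
\mathcal E(f)=I(\nu),\qquad I(\mu)=I(\nu)+I(\mu-\nu),\qquad A\nu\ge0,\qquad Q(\nu)>0 .
$$

Among the vectors $0\le\bar\mu\le\mu$ with $I(\bar\mu)=I(\mu)$, choose one with least $|\bar\mu|$. Let $f^k$ be a minimizing sequence for $I(\bar\mu)$. Since $|\mathcal E(f^k)|\le C\|G*\rho^k\|_\infty$, after translations $G*\rho^k(0)\ge c>0$. Along a subsequence, $f^k$ converges weakly-$*$ in $L^\infty$ to some $f$, with mass $\nu$. The potentials converge locally uniformly, so $f\ne0$.

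Split $f^k$ into its restrictions to $B_R$ and to the complement. The potentials of both pieces also converge locally uniformly, and the second piece has energy at least $I(\bar\mu-\int_{B_R}f^k)$. Letting $k\to\infty$ and then $R\to\infty$, we get
$$
I(\mu)=I(\bar\mu)\ge\mathcal E(f)+I(\bar\mu-\nu)\ge I(\nu)+I(\mu-\nu)\ge I(\mu).
$$
Thus equality holds throughout. By the choice of $\bar\mu$, $\mathcal E(f)<0$.

We apply Lemma 1.2 and Proposition 1.4 to the phases with $\nu_i>0$, and we use (1.1) for the others. This gives $A\nu\ge0$. If $Q(\nu)$ were zero, Lemma 1.1(i) would give $\mathcal E(f)\ge0$. So $Q(\nu)>0$, and $f$ has compact support.

*Step 2.* Testing with $\frac m{|m|}\chi_{B^{|m|}}$ shows that $I(m)<0$. Take $f$ and $\nu$ from Step 1 with $\mu=m$. It remains to show that $\beta:=m-\nu$ vanishes.

Suppose not. If $\beta$ belonged to $X_\nu$, we would have $0\le\langle m,\beta\rangle=Q(\beta)<0$. Hence $\langle\nu,\beta\rangle>0$. For any bounded $h$ with compact support,
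$$
\int\langle h(x-z),V(x)\rangle\,dx=\Big(\Big\langle\nu,\int h\Big\rangle+o(1)\Big)G(z)\qquad\text{as }|z|\to\infty. \tag{1.4}
$$

If $I(\beta)=0$, add to $f$ the density $\varepsilon\beta\chi_{B^1}(\cdot-z)$, with $|z|$ large and then $\varepsilon$ small. By (1.4) the energy drops below $\mathcal E(f)=I(m)$, a contradiction.

If $I(\beta)<0$, Step 1 with $\mu=\beta$ gives a density $h$ of mass $\nu'$. Since $Q(\nu')>0$, we have $\nu'\notin X_\nu$, so $\langle\nu,\nu'\rangle>0$. By (1.4), $I(\nu+\nu')<I(\nu)+I(\nu')$. Therefore
$$
I(m)\le I(\nu+\nu')+I(\beta-\nu')<I(\nu)+I(\beta)=I(m),
$$
again a contradiction. ∎

## 2. Radial symmetry for one attractive mode

We first prove a symmetry theorem for densities with values in Minkowski space, and then apply it to the model.

### 2.1. Some preliminary results

On $\mathbb M:=\mathbb R\times\mathbb R^d$, with points $\xi=(\xi_0,\xi')$, set
$$
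[\xi,\eta]:=\xi_0\eta_0-\xi'\cdot\eta',\qquad\mathcal C:=\{\xi:\xi_0>|\xi'|\}.
$$
Orthogonality in $\mathbb M$ refers to $[\cdot,\cdot]$. We use two elementary facts.

- **(L1)** If $\xi\in\mathcal C$, the form is negative definite on $\xi^\perp$. Hence $[\eta,\eta]\le[\xi,\eta]^2/[\xi,\xi]$ for all $\eta$.
- **(L2)** If $\xi\in\partial\mathcal C\setminus\{0\}$, the form is negative semidefinite on $\xi^\perp$, and it vanishes there only on $\mathbb R\xi$.

**Lemma 2.1 (Maximum principle for the light cone).** *Let $\Omega\subset\mathbb R^N$ be open and connected, and let $D\in W^{2,r}_{\rm loc}(\Omega;\mathbb M)$ with $r>N$. Assume that $D(\Omega)\subset\overline{\mathcal C}$ and that $[D,\Delta D]\le0$ a.e. Then one of the following holds:*

*(i) $D(\Omega)\subset\mathcal C$, and $\sqrt{[D,D]}$ is superharmonic;*

*(ii) $[D,D]\equiv0$, and $[D,\Delta D]=[\Delta D,\Delta D]=0$ a.e.*

*Proof.* Let $S:=[D,D]\ge0$ and $q:=\sqrt S$. We have
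$$
\tfrac12\Delta S=[D,\Delta D]+\sum_k[\partial_kD,\partial_kD]. \tag{2.1}
$$
In $\Omega_+:=\{S>0\}$, (L1) gives
$$
q\,\Delta q=[D,\Delta D]+\sum_k\Big([\partial_kD,\partial_kD]-\frac{[D,\partial_kD]^2}{[D,D]}\Big)\le0 .
$$

Consider next the open set $\{D\ne0\}=\{D_0>0\}$. There the vector $\partial_kD-(t_k,0)$, with $t_k:=\partial_kS/(2D_0)$, is orthogonal to $D$. By (L1) and (L2), $[\partial_kD,\partial_kD]\le2t_k\,\partial_kD_0$. So (2.1) yields
$$
\Delta S\le2\,\frac{\nabla D_0}{D_0}\cdot\nabla S .
$$
By the strong maximum principle [9, Theorem 9.6], $S$ vanishes near every point at which $S=0$ and $D\ne0$.

Suppose that $\Omega_+$ is neither empty nor all of $\Omega$. Take a ball in $\Omega_+$ which touches $\partial\Omega_+$ at a point $x_0\in\Omega$. By the previous paragraph, $D(x_0)=0$. The nonnegative $C^1$ function $D_0$ then has a minimum at $x_0$, so
$$
q(x)\le D_0(x)=o(|x-x_0|).
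$$
This contradicts the Hopf lemma for the positive superharmonic function $q$. Hence either (i) holds or $S\equiv0$.

Let $S\equiv0$. In $\{D\ne0\}$ we have $\partial_kD\perp D$. All the terms on the right of (2.1) are thus nonpositive, and so they all vanish. By (L2), $\partial_kD$ is parallel to $D$. Hence $D/D_0$ is locally constant, and $\Delta D$ is parallel to $D$. In $\{D=0\}$ we have $\Delta D=0$ a.e. This proves (ii). ∎

### 2.2. Moving planes

**Theorem 2.2.** *Let $h\in L^\infty(\mathbb R^N;\mathbb M)$ have compact support, with $h_0\ge0$ and $\int h\in\mathcal C$. Let $U:=G*h$. Assume that there is a locally Lipschitz function $p$ such that*
$$
p(y)\ge p(x)+[h(x),U(y)-U(x)]\qquad\text{for a.e. }x\text{ and every }y. \tag{2.2}
$$
*Then, up to a translation, $h$ is radial and $\int_{B_r}h\in\mathcal C$ for every $r>0$.*

*Proof.* Adding (2.2) to the same inequality with $x$ and $y$ exchanged, we find
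$$
[h(x)-h(y),U(x)-U(y)]\ge0 \tag{2.3}
$$
for all $x,y$ outside a null subset of $\mathbb R^N$. Letting $y\to\infty$ gives $[h,U]\ge0$ a.e.

*Step 1. $U$ takes values in $\mathcal C$.* Note that $U_0>0$. In the open set $\{|U'|>U_0\}$,
$$
\Delta|U'|\ge-\frac{U'\cdot h'}{|U'|}\ge-\frac{U_0\,h_0}{|U'|}\ge-h_0=\Delta U_0 .
$$
The function $|U'|-U_0$ vanishes on the boundary of this set and at infinity, so the set is empty. Thus Lemma 2.1 applies to $U$ in $\mathbb R^N$. Since $U/G\to\int h\in\mathcal C$ at infinity, alternative (i) holds.

*Step 2. The set of good positions is open.* Write $z=(z_1,\hat z)$ and let $H:=\{z_1>0\}$. For $\lambda\in\mathbb R$ and $z\in H$, set
$$
D_\lambda(z):=U(\lambda-z_1,\hat z)-U(\lambda+z_1,\hat z),\qquad
\Theta(\lambda,z):=\frac{(1+|z|)^N}{z_1}\,D_\lambda(z).
$$
By (2.3), $[D_\lambda,\Delta D_\lambda]\le0$ a.e. for every $\lambda$. Define
$$
\Lambda:=\{\lambda\in\mathbb R:D_\lambda(H)\subset\mathcal C\}.
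$$

Let $x^\lambda$ be the reflection of $x$ in $\{x_1=\lambda\}$. The mean value theorem, applied to $G$ as a function of the squared distance, gives
$$
G(x-y)-G(x^\lambda-y)=\frac{2(\lambda-x_1)(\lambda-y_1)}{N\omega_N\,\zeta^N} \tag{2.4}
$$
for some $\zeta$ between $|x-y|$ and $|x^\lambda-y|$. Since $U$ is $C^1$ and $h$ has compact support, $\Theta$ extends continuously to $\mathbb R\times(\overline H\cup\{\infty\})$, with
$$
\Theta(\lambda,(0,\hat z))=-2(1+|\hat z|)^N\partial_1U(\lambda,\hat z),\qquad
\Theta(\lambda,\infty)=\frac2{N\omega_N}\int(\lambda-y_1)\,h(y)\,dy .
$$

Let $\lambda\in\Lambda$. By Lemma 2.1, $\sqrt{[D_\lambda,D_\lambda]}$ is positive and superharmonic in $H$. Outside a small ball around $(1,0,\dots,0)$, it therefore dominates a positive multiple of the Green function of $H$ with that pole. By (2.4),
$$
\sqrt{[D_\lambda,D_\lambda]}\ge c\,z_1(1+|z|)^{-N}\qquad\text{in }H
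$$
for some $c>0$. Thus $\Theta(\lambda,\cdot)$ maps the compact space $\overline H\cup\{\infty\}$ into the open cone $\mathcal C$.

It follows that $\Lambda$ is open. The value at infinity shows that $\Lambda$ is bounded below, and the values on $\partial H$ show that
$$
-\partial_1U(x)\in\mathcal C\qquad\text{whenever }x_1\in\Lambda. \tag{2.5}
$$

*Step 3. $\Lambda$ contains all large $\lambda$.* Let $L$ be large, $\lambda\ge L$ and $x_1<\lambda$. If $|x|\ge L$, the left side of (2.4) is a positive harmonic function of $y\in B_L$. By the Harnack inequality,
$$
U(x)-U(x^\lambda)=\big(G(x)-G(x^\lambda)\big)\Big(\int h+O(1/L)\Big),
$$
uniformly in such $x$ and $\lambda$. Fix $L$ so large that this vector lies in $\mathcal C$.

For $|x|\le L$, the difference $U(x)-U(x^\lambda)$ converges uniformly to $U(x)$ as $\lambda\to\infty$. By Step 1, it lies in $\mathcal C$ for large $\lambda$.

*Step 4. The critical position is a plane of symmetry.* Let $(\lambda_0,\infty)$ be the unbounded component of $\Lambda$. Then $D_{\lambda_0}(H)\subset\overline{\mathcal C}$ and $\lambda_0\notin\Lambda$, so alternative (ii) of Lemma 2.1 holds. Write $\bar x:=x^{\lambda_0}$ and $\delta:=h(x)-h(\bar x)$. For a.e. $x$ with $x_1<\lambda_0$, we obtain
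$$
[\delta,\delta]=0,\qquad[\delta,U(x)-U(\bar x)]=0 .
$$
The second identity is equality in (2.3). Hence equality holds in (2.2) for $y=\bar x$. Consequently both functions
$$
y\mapsto p(y)-[h(x),U(y)],\qquad y\mapsto p(y)-[h(\bar x),U(y)]
$$
attain their minimum at $\bar x$. For a.e. $x$ they are differentiable there, and subtracting their derivatives gives $[\delta,\partial_1U(\bar x)]=0$.

Since $\bar x_1>\lambda_0$, (2.5) shows that $\delta$ is orthogonal to a vector of $\mathcal C$. As $[\delta,\delta]=0$, (L1) forces $\delta=0$.

*Step 5. Conclusion.* Place the barycenter of $h_0$ at the origin. Then $\lambda_0=0$. The argument applies in every direction, so $U$ and $h$ are radial. Finally, by (2.5),
$$
\int_{B_r}h=-N\omega_Nr^{N-1}\partial_1U(r,0,\dots,0)\in\mathcal C .\qquad∎
$$

We now replace the constraint $f\in T$ with an arbitrary convex local energy $\Phi$. Condition (2.6) below is the first order optimality condition for $\int\Phi(f)+\frac12\mathcal E(f)$ at fixed masses. Assumption (1.1) is not needed.

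**Corollary 2.3.** *Let $A=g\otimes g-R$, where $g\ge0$ and $R$ is positive semidefinite. Let $\Phi:\mathbb R^n\to(-\infty,+\infty]$ be convex. Let $f\ge0$ be bounded and compactly supported, with $Q(\int f)>0$ and*
$$
A(G*f)-\gamma\in\partial\Phi(f)\quad\text{a.e.} \tag{2.6}
$$
*for some $\gamma\in\mathbb R^n$. Then $Af$ is radial up to a translation. If $A$ is invertible, all the $f_i$ are radial about the same point.*

*Proof.* Set $\iota\xi:=(g\cdot\xi,R^{1/2}\xi)$, so that $[\iota\xi,\iota\eta]=\langle\xi,\eta\rangle$. Let $u:=A(G*f)-\gamma$, and let $Z$ be a null set outside which $f$ is bounded and (2.6) holds. Define
$$
p(y):=\sup_{x\notin Z}\big\{f(x)\cdot u(y)-\Phi(f(x))\big\}.
$$
For $y\notin Z$ the supremum is attained at $x=y$, by (2.6). Being a supremum of uniformly Lipschitz functions, $p$ is therefore finite and Lipschitz. It satisfies (2.2) with $h:=\iota f$. By Theorem 2.2, $\iota f$ is radial, and $Af$ is a linear function of $\iota f$. ∎

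**Remark 2.4.** Corollary 2.3 covers $a_{ij}=g_ig_j-q_iq_j$, which describes species with masses $g_i$ and electric charges $q_i$ of any sign.

The assumption $\int h\in\mathcal C$ is automatic when the interaction energy $\int[h,U]$ is not zero. Indeed, alternative (ii) is then impossible in Step 1, and a positive superharmonic function dominates a multiple of $G$ near infinity.

Theorem 2.2 and Corollary 2.3 also hold for $N=2$, with $G=-\frac1{2\pi}\log|x|$. One omits Step 1, and in Step 3 one uses that $U(x)-U(x^\lambda)=\frac{\log\lambda}{2\pi}\int h+O(1)$ for $|x|\le L$.

### 2.3. The shape of equilibria

**Theorem 2.5.** *Assume that $A$ has exactly one positive eigenvalue, counted with multiplicity. Let $m>0$ and let $f\in\mathcal A_m$ be an equilibrium. Then, up to a translation, $Af$ is radial and*
$$
f_1+\dots+f_n=\chi_{B^{|m|}} .
$$
*In particular, if $A$ is invertible, every phase is radial.*

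*Proof.* By (1.1) and the Perron–Frobenius theorem, the largest eigenvalue of $A$ has a positive eigenvector. So $A=g\otimes g-R$ with $g>0$ and $R$ positive semidefinite.

By Proposition 1.4, $Am\ge0$. By Lemma 1.1(i), $Q(m)>0$, and hence $f$ has compact support. In view of (1.3), Theorem 2.2 applies to $\iota f$. After a translation, $Af$ and $p$ are radial, and $M(r):=\int_{B_r}f$ satisfies $\iota M(r)\in\mathcal C$. By Lemma 1.3,
$$
\partial_rp=-\frac{\langle f,M(r)\rangle}{N\omega_Nr^{N-1}}\quad\text{a.e.} \tag{2.7}
$$

At a.e. point of $\{p=0\}$ we thus have $\langle f,M\rangle=0$ and $Q(f)=0$. By (L1), $\iota f=0$ there, and so $f=0$ because $g>0$. Hence $\rho=\chi_{\{p>0\}}$.

Lemma 1.3, (L1) and (2.7) give, locally in $\mathbb R^N\setminus\{0\}$,
$$
\Delta p\ge-Q(f)\ge-\frac{\langle f,M\rangle^2}{Q(M)}\ge-C|\nabla p|^2 .
$$
Thus $e^{Cp}$ is locally subharmonic, and $p$ obeys the strong maximum principle away from the origin. Every component of $\{p>0\}$ must therefore contain the origin. Being open, radial and connected, $\{p>0\}$ is a ball. ∎

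### 2.4. The weakly attractive case

We call the model *weakly attractive* if $Q$ is negative definite on $\{\sum_i\xi_i=0\}$. For $n=2$ and $c_{12}=-1$, this is the condition $c_{11}+c_{22}>-2$ of [5].

**Theorem 2.6.** *In the weakly attractive case, let $m>0$, $Am\ge0$ and $Am\ne0$. Up to translations, $\mathcal A_m$ contains exactly one equilibrium. It is the ground state, it is radial, and it fills a ball, in which it takes at most $2^n-1$ values.*

*Proof.* The form $Q$ is negative definite on a hyperplane and $Q(m)>0$. So $A$ has exactly one positive eigenvalue. By Theorem 1.5 a minimizer exists, and it is an equilibrium.

Let $f$ and $\tilde f$ be two equilibria. By Theorem 2.5 we can translate them so that $\rho=\tilde\rho=\chi_{B^{|m|}}$. By (1.2) and the equality of the masses,
$$
0\le\int(f-\tilde f)\cdot(u-\tilde u)=\sum_{i,j}a_{ij}\,J(f_i-\tilde f_i,f_j-\tilde f_j).
$$
But $f-\tilde f$ takes values in a subspace on which $Q$ is negative definite. Hence $f=\tilde f$. Applying this to the rotations of $f$ shows that $f$ is radial.

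By Lemma 1.3, at a.e. point of the ball $f(x)$ is a critical point of $Q$ on the face of $\{\xi\ge0,\ \sum_i\xi_i=1\}$ spanned by the phases present at $x$. By strict concavity, each face has at most one critical point. ∎

## 3. The case of two phases

In this section $n=2$, $c_{12}=-1$ and $m>0$. By Theorem 1.5, ground states exist if and only if
$$
c_{11}m_1\le m_2\qquad\text{and}\qquad c_{22}m_2\le m_1. \tag{3.1}
$$

### 3.1. The case $c_{11}c_{22}<1$

Here $\det A<0$, so there is one attractive mode. We label the phases so that $(1+c_{11})m_1\le(1+c_{22})m_2$, which forces $c_{22}>-1$. For minimizers with $c_{11},c_{22}\le0$, the following formula was obtained in [5].

**Corollary 3.1.** *Assume $c_{11}c_{22}<1$ and (3.1). Up to a translation, the only equilibrium is*
$$
f_1=\theta\,\chi_{B^{m_1/\theta}},\qquad f_2=\chi_{B^{|m|}}-f_1,
$$
*where $\theta=\frac{1+c_{22}}{2+c_{11}+c_{22}}$ if $c_{11}>-1$, and $\theta=1$ if $c_{11}\le-1$.*

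*Proof.* By Theorem 2.5, every equilibrium is radial and fills $B^{|m|}$.

Let $c_{11}>-1$. By Theorem 2.6 it suffices to identify the minimizer. Its energy is
$$
-\int_0^\infty\frac{Q(M(r))}{N\omega_Nr^{N-1}}\,dr .
$$
On the line $M_1+M_2=s$, the form $Q$ is strictly concave, with maximum at $M_1=\theta s$. Under the constraint $M_1\le m_1$, the best choice is $M_1=\min\{\theta s,m_1\}$. The stated pair makes this choice for every $r$.

Let $c_{11}\le-1$, and set $r_0:=\sup\{r\ge0:M_2(r)=0\}$. By continuity, $u_2\ge u_1$ at $r_0$. For $r>r_0$,
$$
N\omega_Nr^{N-1}\,\partial_r(u_2-u_1)=-(1+c_{11})M_1+(1+c_{22})M_2>0 .
$$
So $f_1=0$ outside $B_{r_0}$, while $f_2=0$ inside. ∎

### 3.2. The strongly attractive case $c_{11},c_{22}<-1$

Now $A$ is positive definite. Let $e_1,e_2$ be the canonical basis of $\mathbb R^2$. By [5, Proposition 3.2], a minimizer $f$ takes only the values $0$, $e_1$, $e_2$. Where $f=e_1$, both $\Delta u_1$ and $\Delta(u_1-u_2)$ are nonzero. Hence $\{f=e_1\}$ coincides up to a null set with the open set $\{u_1>\max(0,u_2)\}$. The same holds for the second phase.

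The next lemma, an argument of Earnshaw type, says that a phase cannot enclose anything but itself.

**Lemma 3.2.** *Let $f$ be a minimizer.*

*(i) If $\Omega$ is bounded and open, and $f=e_j$ a.e. near $\partial\Omega$, then $f=e_j$ a.e. in $\Omega$.*

*(ii) Let $F$ be a nonempty, relatively open and closed subset of $\operatorname{supp}f$. If $f\chi_F$ is radial about some point, then $F$ is a ball filled by one phase. In particular, $f$ is not radial.*

*Proof.* (i) The function $k:=(f-e_j)\chi_\Omega$ has compact support in $\Omega$, and $f-k=e_j$ in $\Omega$. So $f^z:=f-k+k(\cdot-z)$ belongs to $\mathcal A_m$ for small $z$. We have
$$
\mathcal E(f^z)=\text{const}-2\int\big\langle k(x),\,G*(f-k)(x+z)\big\rangle\,dx,\qquad
\Delta_z\mathcal E(f^z)=2\int\langle k,e_j\rangle .
$$
Where $k\ne0$, the last integrand equals $c_{jj}$ or $1+c_{jj}$, and both are negative. Minimality at $z=0$ forces $k=0$.

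(ii) Each phase is open in the sense above. If it contains a point of $F$, by symmetry it fills a neighborhood of the sphere through that point. By (i) it fills the enclosed ball, and the claim follows. ∎

For axial symmetry we adapt the reflection method of Lopes [13] and Mariş [14].

**Theorem 3.3.** *Let $c_{11},c_{22}<-1$ and let $f$ be a minimizer. Then:*

*(i) $f$ is invariant under all rotations about some line, but is not radial;*

*(ii) the support of $f$ is connected;*

*(iii) the supports of $f_1$, $f_2$ and $1-f_1-f_2$ have a common point.*

*Proof.* We will use the following observation. If a $C^1$ function is axially symmetric about a line $\ell\ni0$, its gradient at $x$ lies in $\operatorname{span}(x,\ell)$. For two distinct such lines, since $N\ge3$,
$$
\operatorname{span}(x,\ell)\cap\operatorname{span}(x,\tilde\ell)=\mathbb Rx\qquad\text{for a.e. }x. \tag{3.2}
$$

(i) For $h\in\mathcal A_m$ and $v\in\dot H^1(\mathbb R^N;\mathbb R^2)$, set
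$$
\mathcal L(h,v):=\int\Big(\sum_kQ(\partial_kv)-2\langle h,v\rangle\Big)=\mathcal E(h)+\int\sum_kQ\big(\partial_k(v-G*h)\big).
$$
Let $\Pi$ be a hyperplane bisecting both masses, with sides $\Pi^\pm$. Let $(f^\pm,V^\pm)$ be the even extensions of $(f,V)$ from $\Pi^\pm$. Then
$$
\mathcal L(f^+,V^+)+\mathcal L(f^-,V^-)=2\mathcal E(f).
$$
Hence $f^\pm$ are minimizers and $V^\pm=G*f^\pm$.

Since $V^\pm$ is $C^1$, the normal derivative of $V$ vanishes on $\Pi$. By analyticity, $V^\pm=V$ outside a large ball, so $f_1^\pm$ and $f_1$ have the same barycenter. We place it at the origin. It then lies on every bisecting hyperplane and on every axis of symmetry of $f^\pm$.

We prove the following claim by downward induction on $k\le N-1$. *If a minimizer is even in $x_1,\dots,x_k$, it is axially symmetric about a line in $Y:=\{x_1=\dots=x_k=0\}$.* The case $k=0$ is what we need.

If $k=N-1$, every hyperplane containing the line $Y$ bisects both masses. So the derivatives of $V$ along rotations about $Y$ vanish.

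Let $k\le N-2$, and let $\mathcal H$ be the family of bisecting hyperplanes with normal in $Y$. By the planar ham sandwich theorem, every two-dimensional subspace of $Y$ contains the normal of an element of $\mathcal H$. Fix $\Pi\in\mathcal H$. By induction, $f^\pm$ are axially symmetric about lines $\ell^\pm\subset Y\cap\Pi$.

Every $\tilde\Pi\in\mathcal H$ contains $\ell^+$. Otherwise both of the axes associated with $\tilde\Pi$ differ from $\ell^+$. By (3.2), $\nabla V_i(x)$ is then parallel to $x$ in $\Pi^+$, so $f^+$ is radial, against Lemma 3.2. In the same way, every $\tilde\Pi\in\mathcal H$ contains $\ell^-$.

Thus no element of $\mathcal H$ has its normal in $\operatorname{span}(\ell^+,\ell^-)$. It follows that $\ell^+=\ell^-$, and $V$ is axially symmetric about this line.

(ii) Suppose that $f=f'+f''$, where the two terms are nonzero and have disjoint compact supports. For small $z$, the energy of $f'+f''(\cdot-z)$ is harmonic in $z$ and minimal at $z=0$. So it is constant, and all these configurations are minimizers.

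By (i), each of them has an axis. The connected group of rotations about this axis preserves each of the two pieces. Hence the axis passes through the barycenters $b'$ and $b''+z$ of their total densities. Varying $z$ and using (3.2), we see that $f'$ and $f''$ are radial.

By Lemma 3.2, they are disjoint balls, one for each phase. Their interaction energy is then $-2m_1m_2\,G(b'-b''-z)$, which is not constant. This is a contradiction.

(iii) By (ii), the compact set $\Sigma:=\operatorname{supp}f_1\cap\operatorname{supp}f_2$ is nonempty. Suppose that it lies in the open set $\mathbb R^N\setminus\operatorname{supp}(1-\rho)$. Let $O$ be a component of this open set which meets $\Sigma$. In $O\setminus\Sigma$, the density $f$ is locally constant, equal to $e_1$ or $e_2$.

Choose a smooth connected open set $O'\Subset O$ containing the compact set $\Sigma\cap O$. Let $\Omega$ be obtained by filling the holes of $O'$. Then $\partial\Omega$ is a connected hypersurface in $O\setminus\Sigma$, so $f=e_j$ near it for some $j$. By Lemma 3.2, $f=e_j$ in $\Omega$. This is impossible, since $\Omega$ meets $\Sigma$. ∎

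As a consequence, the spectral assumption in Corollary 2.3 is optimal.

**Corollary 3.4.** *Let $A$ be a cross attractive matrix of any size with at least two positive eigenvalues. Then there are a convex $\Phi$ and a bounded, compactly supported solution $f\ge0$ of (2.6), with $Q(\int f)>0$, such that $Af$ is not radial about any point.*

*Proof.* Let $g>0$ and $\xi$ be orthogonal eigenvectors with positive eigenvalues. For small $\varepsilon>0$, the vectors $\zeta^\pm:=g\pm\varepsilon\xi$ are positive, and
$$
Q(\zeta^+)=Q(\zeta^-)>\langle\zeta^+,\zeta^-\rangle>0 .
$$
Let $\Phi$ vanish on the triangle with vertices $0,\zeta^+,\zeta^-$, and be infinite elsewhere. For $f=\varphi_1\zeta^++\varphi_2\zeta^-$, the energy is a positive multiple of a two phase energy of $\varphi$ with $c_{11}=c_{22}<-1$.

Take for $\varphi$ a minimizer. Then (1.2) gives (2.6), because $\zeta^\pm$ are linearly independent. The two functions $\zeta^\pm\cdot Af$ determine $\varphi$, which is not radial by Lemma 3.2. ∎

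### 3.3. Power law kernels

We identify sets with their characteristic functions and write $E^*:=B^{|E|}$. For the Coulomb kernel, [5, Corollary 3.11] gives the improved Riesz inequality
$$
2J_K(E,\Omega)-J_K(E,E)\le2J_K(E^*,\Omega^*)-J_K(E^*,E^*)\qquad\text{for }E\subset\Omega. \tag{3.3}
$$
For $\alpha<N$, let $K_\alpha(x):=|x|^{-\alpha}/\alpha$, with $K_0(x):=-\log|x|$.

**Theorem 3.5.** *Inequality (3.3) holds with $K=K_\alpha$ for all bounded measurable sets $E\subset\Omega$ if and only if $-2\le\alpha\le N-2$.*

*Proof.* We apply Talenti's level set argument [17], which is also the tool of [5], after smoothing with the heat kernel $k_t$. Assume $|E|>0$, and set
$$
\varphi:=k_t*\chi_E\le\psi:=k_t*\chi_\Omega,\qquad v:=G*\varphi .
$$
For $0<\tau<\max v$, let $s(\tau)$, $X(\tau)$, $Y(\tau)$ be the integrals of $1$, $\varphi$, $\psi$ over $\{v>\tau\}$. Let $X^*(s)$, $Y^*(s)$ be the integrals of $k_t*\chi_{E^*}$, $k_t*\chi_{\Omega^*}$ over $B^s$.

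The Riesz inequality gives $X\le X^*(s)$ and $Y\le Y^*(s)$. Since $X\le Y$ and $X^*\le Y^*$,
$$
0\le X(2Y-X)\le X(2Y^*-X)\le X^*(2Y^*-X^*).
$$
Let $\sigma(s)$ be the perimeter of $B^s$. At regular values of $v$ we have $X=\int_{\{v=\tau\}}|\nabla v|$ and $-s'=\int_{\{v=\tau\}}|\nabla v|^{-1}$. The Cauchy–Schwarz and isoperimetric inequalities give $\sigma(s)^2\le-s'X$. Therefore
$$
2J(\varphi,\psi)-J(\varphi,\varphi)=\int_0^{\max v}(2Y-X)\,d\tau\le\int_0^\infty\frac{X^*(2Y^*-X^*)}{\sigma(s)^2}\,ds .
$$
The right side is the value of the left side for $E^*$ and $\Omega^*$. Thus (3.3) holds for $K=G*k_{2t}$, for every $t>0$.

For $-2<\alpha<N-2$ there is $c>0$ such that
$$
-\Delta K_\alpha=(N-2-\alpha)|x|^{-\alpha-2}=c\int_0^\infty k_t(x)\,t^{(N-\alpha-4)/2}\,dt .
$$
Fix a point $a$ with $|a|$ larger than the diameters of $\Omega$ and $\Omega^*$. Integrating twice in the radial variable, we get for $|x|\le|a|$
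$$
K_\alpha(x)-K_\alpha(a)=c\int_0^\infty\big(G*k_t(x)-G*k_t(a)\big)\,t^{(N-\alpha-4)/2}\,dt,
$$
with a nonnegative integrand. Inequality (3.3) is linear in $K$ and is not affected by additive constants, so it holds for $K_\alpha$. The endpoints follow by continuity.

Conversely, assume (3.3) and take $\Omega=B_1$. It then says that, among the sets $S\subset B_1$ of volume $\varepsilon$, the outer shell minimizes $J_K(S,S)$. Given a bounded probability density $\varphi$ on $B_1$, approximate $\varepsilon\varphi$ weakly by such sets and let $\varepsilon\to0$. By lower semicontinuity,
$$
J_K(\varphi,\varphi)\ge J_K(\varsigma,\varsigma),
$$
where $\varsigma$ is the uniform probability measure on $\partial B_1$. By rescaling and mollification, $\varsigma$ then minimizes the energy among probability measures on $\overline{B_1}$.

This is false for $\alpha\ge N-1$, since $\varsigma$ has infinite energy. For $N-2<\alpha<N-1$, the potential of $\varsigma$ is continuous and strictly subharmonic in $B_1$, so moving a little mass inside lowers the energy. For $\alpha<-2$,
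$$
\iint|x-y|^{|\alpha|}\,d\varsigma\,d\varsigma<2^{|\alpha|-2}\iint|x-y|^2\,d\varsigma\,d\varsigma=2^{|\alpha|-1},
$$
so two equal antipodal atoms have lower energy. ∎

**Remark 3.6.** With kernel $K$, the two phase energy equals
$$
(1+c_{11})J_K(f_1,f_1)+c_{22}J_K(\rho,\rho)-(1+c_{22})\big(2J_K(f_1,\rho)-J_K(f_1,f_1)\big).
$$
Let $-2\le\alpha\le N-2$ and $c_{11}\le-1\le c_{22}\le0$. By the Riesz inequality, Theorem 3.5 and weak approximation by sets, a ball of the first phase inside a concentric shell of the second minimizes each term among compactly supported pairs.

## Conclusions and perspectives

For cross attractive Coulomb forces, existence of ground states is decided by the sign of $Am$. Radial symmetry of all equilibria is guaranteed by the signature of $A$: one attractive mode suffices, whatever the number of phases and the convex local energy, and a second one can break it. For the Coulomb kernel in dimension $N\ge3$, this completes the existence diagram of [5], and gives uniqueness and symmetry in the weakly attractive case for any number of phases.

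Several questions remain. With one attractive mode and $n\ge3$, we have proved uniqueness only in the weakly attractive case. For $c_{11},c_{22}<-1$, Theorem 3.3 gives several features of a double bubble, but we have not shown that each phase is connected or that the minimizer is unique.

Finally, an equilibrium has one multiplier for each phase. A steady state of the Wasserstein gradient flow may have different multipliers on different components of a phase, and it need not satisfy (1.2). Such states are not covered by Theorem 2.2, and their classification would be the next step towards the long time dynamics.
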